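# Exact decaying pulses and their attenuation law in cylinder-based nonlinear phononic crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the attenuation of a pulse in an uncompressed, lossless chain of identical cylinders whose Hertzian contacts are alternately soft and stiff. For every sufficiently large stiffness ratio $\kappa$, we construct an exact solution in which the pulse keeps its shape and loses the same fraction of its energy at every cell. To leading order, this fraction is an explicit factor of size $\kappa^{-4}(\log\kappa)^{10}$ times a periodic function of $\kappa^{1/3}$. The periodic function is defined by one parameter-free nonlinear oscillator. We prove that it has a zero and a positive maximum, so that transmission and attenuation alternate without end as the contact angle is tuned. At the attenuating ratios, we follow the solution until its peak force has fallen by a factor $\kappa$.

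*Keywords:* granular crystal; Hertz contact; sonic vacuum; resonance; self-similar pulse; impact mitigation

## 1. Introduction

Granular chains can reshape a stress pulse without any material damping, which makes them candidates for impact protection (Nesterenko, 2001; Chong et al., 2017). When the grains are cylinders, the stiffness of each contact is set by the angle between neighboring axes (Khatri et al., 2012). Chaunsali et al. (2017) used this property to build a dimer in which two stiffness coefficients alternate in the ratio $\kappa$. Their simulations and experiments show localized waves at some ratios and strong attenuation at others. From a formal two-scale expansion they conjectured infinitely many localizing ratios, and they argued that the attenuating ratios recur too. They did not derive a rate of attenuation.

The same alternation had been found in mass dimers by asymptotic, numerical and experimental means (Jayaprakash et al., 2011, 2013; Kim et al., 2015). Formal exponential asymptotics give the radiation in Toda, precompressed Hertzian and woodpile chains (Lustri and Porter, 2018; Deng et al., 2021; Deng and Lustri, 2021). There it is exponentially small, and it vanishes when two contributions interfere destructively. Rigorous work on dimers with a nonzero sound speed has produced steady waves with ripples on both sides (Hoffman and Wright, 2017; Faver, 2020). The decay of a pulse that radiates only backward has been studied numerically (Giardetti et al., 2019) and in a model equation (Wright, 2022). Rescaled solitary waves have also served as approximations to decaying granular pulses (Melo et al., 2006; Starosvetsky, 2012). We know of no exact decaying pulse, and no proved attenuation rate, for a Hertzian dimer.

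Here we obtain both for the uncompressed stiffness dimer. The loss is algebraic in $\kappa$, in contrast with the exponentially small radiation above. The reason is that the frequency of a stiff contact tends to zero at the two edges of the pulse. The separation of time scales fails there, and the linear fast oscillator of Chaunsali et al. must be replaced by a nonlinear one.

Section 2 gives the model and the theorem. Section 3 analyzes the slow and fast dynamics, and Section 4 constructs the pulse. Section 5 draws the consequences for impact mitigation, and Section 6 concludes.

## 2. System description

We use the non-dimensional model of Chaunsali et al. (2017) on a semi-infinite chain. Cell $n\ge0$ consists of two unit masses, with displacements $x_n^L$ and $x_n^R$, joined by a stiff contact:

$$\ddot x_n^L=F_{n-1}-\kappa(x_n^L-x_n^R)_+^{3/2},\qquad \ddot x_n^R=\kappa(x_n^L-x_n^R)_+^{3/2}-F_n. \tag{1}$$

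Here $F_n=(x_n^R-x_{n+1}^L)_+^{3/2}$ for $n\geq0$, and $F_{-1}\ge0$ is the load on the first cylinder. We write

$$\epsilon=\kappa^{-2/3},\qquad \ell=\log(1/\epsilon).$$

Positive constants $c,C$ are independent of $\kappa$, and $f\asymp g$ means $cg\le f\le Cg$.

**Self-similar pulses:** Let $\sigma=1+\gamma\ge1$ and $\phi t=1+\sigma t$. The homogeneity of the Hertz law allows solutions of the form

$$x_n^{L,R}(t)=\sigma^{-4n}x_0^{L,R}(\phi^{-n}t)\quad(n\ge0),\qquad F_n(t)=\sigma^{-6n}F(\phi^{-n}t)\quad(n\ge-1). \tag{2}$$

From one cell to the next, durations are multiplied by $\sigma$, forces by $\sigma^{-6}$ and energies by $\sigma^{-10}$.

Given a continuous $F\geq0$ that decays exponentially as $t\to-\infty$, we solve

$$2\ddot m=F_{-1}-F,\qquad \epsilon\ddot b+2b_+^{3/2}=g:=F_{-1}+F \tag{3}$$

from rest at $t=-\infty$. These are Volterra equations with unique global solutions. We put $x_0^{L,R}=m\pm\epsilon b/2$. The soft overlap $d=x_0^R-x_1^L$ is then

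$$d=K_\sigma F-\frac\epsilon2\left[b(t)+\sigma^{-4}b(\phi^{-1}t)\right], \tag{4}$$

$$K_\sigma F(t)=\frac12\int\left[\sigma^4(\phi t-\tau)_++\sigma^{-4}(\phi^{-1}t-\tau)_+-2(t-\tau)_+\right]F(\tau)\,d\tau .$$

If $F=d_+^{3/2}$ up to some positive time, then Eq. (2) solves Eq. (1) in every cell up to that time.

**The rigid limit:** For $\sigma=1$ the operator is $Kf=\frac12\Lambda*f$, where $\Lambda(t)=(1-|t|)_+$. If also $\epsilon=0$, the problem becomes

$$A=KA^{3/2}. \tag{5}$$

This is the equation for Nesterenko's solitary wave. It has a smooth, positive, even solution that is nonincreasing on $[0,\infty)$ and tends to zero (Stefanov and Kevrekidis, 2012; see also Friesecke and Wattis, 1994; English and Pego, 2005). We fix such an $A$ and define

$$B(t)=\left[\frac{A(t)^{3/2}+A(t+1)^{3/2}}2\right]^{2/3},\qquad I=\sqrt3\int_{\mathbb R}B^{1/4}dt,$$

$$E=\frac14\iint_{|t-\tau|<1}A(t)^{3/2}A(\tau)^{3/2}\,dt\,d\tau .$$

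Thus $B^{3/2}$ is the force on a rigid contact, and $E$ is the energy carried by the wave. The edge $t_*>0$ of the pulse and its steepness $\lambda$ are defined by

$$\lambda=-\frac{A'(t_*)}{2A(t_*)},\qquad 4\kappa^2A(t_*)^{3/2}=\lambda^6. \tag{6}$$

Lemma 1 below shows that $t_*$ is unique and that $\lambda\asymp\log\kappa$.

**Theorem.** *There is a continuous $2\pi$-periodic function $\mathcal G$, given by Eq. (17), with $\min\mathcal G=0<\max\mathcal G$, such that the following holds. For every sufficiently large $\kappa$, there are $\sigma\ge1$ and a solution of Eq. (1) of the form (2) on $-\infty<t\le\kappa^{25/6}$, starting from rest, with these properties.*

*(i) Uniformly in time, $F=A^{3/2}+O(\kappa^{-2/3})$. For $t\ge\ell$ the load is $O(\kappa^{-7/3})$, and the total energy in the chain is $E+o(1)$.*

*(ii) As $\kappa\to\infty$, the fraction of its energy that the pulse loses per cell is*

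$$1-\sigma^{-10}=\frac{\lambda^{10}}{32E\,\kappa^4}\left[\mathcal G\big(I\kappa^{1/3}\big)+o(1)\right]. \tag{7}$$

## 3. Analytical study

**Slow dynamics:** The radiation is produced in the tails of $A$, so we need their precise form. Put

$$u=1+\log\frac{A(0)}{A},\qquad Th=K\left(\tfrac32A^{1/2}h\right).$$

Part (a) of the next lemma adapts standard positivity arguments for solitary waves and monotone Markov kernels (Albert, 1992; Keilson and Kester, 1977).

**Lemma 1.** *(a) We have $u''>0$, and every bounded solution of $h=Th$ is a multiple of $A'$.*

*(b) As $t\to+\infty$,*

$$u'\asymp u,\qquad A(t+1)\asymp u(t)^{-2}A(t)^{3/2},\qquad |A^{(k)}|\le C_ku^kA,\qquad u''=o(u^2).$$

*Proof.* Equation (5) reads

$$A(t+1)=\frac12\int_0^2\min(x,2-x)\,A(t+x)^{3/2}dx. \tag{8}$$

For $t\ge0$ the right side lies between $\frac1{16}A(t+\frac12)^{3/2}$ and $\frac12A(t)^{3/2}$. In particular, $A$ decays doubly exponentially.

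(a) Let $Pf(t)$ be the mean of $f$ under the probability density $p_t(x)=\Lambda(t-x)A(x)^{3/2}/(2A(t))$. The operator $P$ is self-adjoint and Hilbert–Schmidt on $L^2(A^{5/2}dt)$. The function $h=Af$ solves $h=Th$ exactly when $Pf=\frac23f$, and $f=u'$ is one solution.

Let $\nu\ge\frac23$ be the largest eigenvalue of $P$ on functions of mean zero, with eigenfunction $f$. Then $Af$ and $(Af)'$ are bounded and continuous. Hence the mean-zero primitive $f^*$ of $|f'|$ is $O((1+|t|)/A)$ and belongs to the space. Differentiation gives

$$(Pf)'(t)=\frac12\iint[f(x)-f(y)]\,[\psi_t(x)-\psi_t(y)]\,p_t(x)p_t(y)\,dx\,dy,$$

where $\psi_t(x)=\Lambda'(t-x)/\Lambda(t-x)$ is strictly increasing on $|x-t|<1$. Therefore $\nu|f'|\le(Pf^*)'$, and $Pf^*-\nu f^*$ is nondecreasing. Two nondecreasing functions have nonnegative covariance, so $\langle Pf^*-\nu f^*,f^*\rangle\ge0$. By the maximality of $\nu$, we get $Pf^*=\nu f^*$.

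If $f'(t)=0$, the same formula applied to $f^*$ forces $f'=0$ on $(t-1,t+1)$, and then everywhere. So $f'$ never vanishes. The eigenspace is thus one-dimensional, and by symmetry $f$ is odd. Being monotone, $f$ is not orthogonal to $u'$. Hence $\nu=\frac23$ and $f$ is a multiple of $u'$.

(b) The bounds after Eq. (8) give $u(t+1)\ge\frac32u(t)-C$ and $u(t+\frac12)\le\frac32u(t)+C$. Convexity then gives $u'\asymp u$. Hence $u(t+x)-u(t)\asymp xu(t)$ for $0\le x\le2$, and Eq. (8) yields the second claim. The third follows by induction from

$$2A''(t)=A(t+1)^{3/2}+A(t-1)^{3/2}-2A(t)^{3/2}.$$

Differentiating Eq. (5) gives $u'=\frac32Pu'$ and $u'^2-u''=P(\frac94u'^2-\frac32u'')$. By Jensen's inequality, $u''\le\frac32Pu''$. The density $p_{t+1}$ concentrates at $t$, so $P(u^2)(t+1)\sim u(t)^2\sim\frac49u(t+1)^2$. The finite number $L=\limsup u''/u^2$ therefore satisfies $L\le\frac23L$, and $L=0$. ∎

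It follows that Eq. (6) has a unique solution, with $\lambda\asymp\ell$ and $e^{t_*}\le\ell^C$. Writing $A_*=A(t_*)$, we also have

$$\frac{A(t_*-s/\lambda)}{A_*}\to e^{2s}\ \text{ in every }C^k_{\rm loc},\qquad A(t)\le A_*e^{-2\lambda(|t|-t_*)}\ \text{ for }|t|\ge t_*. \tag{9}$$

The operator $T$ is compact on bounded continuous functions. By Lemma 1 and the Fredholm alternative, the range of $1-T$ consists of the $f$ with $\int(A^{3/2})'f=0$. Fix a smooth $\chi$, supported in $[-1,1]$, with $\int A^{3/2}\chi'=1$. Then

$$k=Tk+f+\mu\chi,\qquad k(1)=0 \tag{10}$$

has a unique bounded solution $(k,\mu)$, and $\|k\|_\infty+|\mu|\le C\|f\|_\infty$.

Write $f\in\mathcal S[w]$ if $f$ and each of its derivatives are bounded by $Cu^Cw$, with $C$ depending on the order. By Lemma 1, $K$ maps $\mathcal S[A^\alpha]$ into $\mathcal S[A^{2\alpha/3}]$. If $f\in\mathcal S[A^\alpha]$ is even and $0<\alpha<1$, then $h=Th+f$ has a unique even bounded solution, and it lies in $\mathcal S[A^\alpha]$. Indeed, $T$ gains a derivative and improves a decay exponent $\alpha'$ to $\frac13+\frac23\alpha'$, and we can iterate from $\alpha'=0$.

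With $Mf(t)=\frac12[f(t)+f(t-1)]$, we may therefore define even functions $A_1,A_2$ successively by

$$A_1=Kf_1-MB,\qquad f_1=\tfrac32A^{1/2}A_1,$$

$$B_1=\frac{f_1(t)+f_1(t+1)-B''}{3B^{1/2}},$$

$$A_2=Kf_2-MB_1,\qquad f_2=\tfrac32A^{1/2}A_2+\tfrac38A^{-1/2}A_1^2 .$$

They satisfy $A_1\in\mathcal S[A^{2/3}]$, $f_1\in\mathcal S[A^{7/6}]$, $B_1\in\mathcal S[B^{1/2}]$, $A_2\in\mathcal S[A^{1/3}]$ and $f_2\in\mathcal S[A^{5/6}]$. The slow profiles

$$\bar a=A+\epsilon A_1+\epsilon^2A_2,\qquad \bar b=B+\epsilon B_1,\qquad \bar F=A^{3/2}+\epsilon f_1+\epsilon^2f_2$$

obey

$$\bar a=K\bar F-\epsilon M\bar b,\qquad |\bar a_+^{3/2}-\bar F|\le C\epsilon^3u^CA^{1/2}. \tag{11}$$

For the estimate, take $x=\epsilon A_1/A$ and $y=\epsilon^2A_2/A$ in the following inequality, which holds for all real $x,y$:

$$\left|(1+x+y)_+^{3/2}-1-\tfrac32(x+y)-\tfrac38x^2\right|\le C\left(|x|^3+|y|^{3/2}\right).$$

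**Fast dynamics:** Put $b_*=\epsilon^2\lambda^4/4$, $b=b_*Y$ and $s=\lambda(t+1+t_*)$. By Eq. (6), the stiff contact in Eq. (3) obeys

$$Y''+Y_+^{3/2}=H(s),\qquad H=g/A_*^{3/2}. \tag{12}$$

Its energy $\mathcal E[Y]=\frac12Y'^2+\frac25Y_+^{5/2}$ satisfies

$$\left|\big(\sqrt{2\mathcal E}\big)'\right|\le H. \tag{13}$$

Where $H$ is large, we use the classical WKB variables. Let $q(s)$ be large, with $|q'|+|q''|\le Cq$, and let $\bar Y=q+O(q^{1/2})$ be smooth. Define

$$\rho=H-\bar Y''-\bar Y^{3/2},\qquad y=Y-\bar Y,\qquad \omega=\sqrt{3/2}\,q^{1/4},$$

$$Z=\omega^{1/2}y-\frac{i}{\omega}\big(\omega^{1/2}y\big)'.$$

A direct calculation gives

$$Z'-i\omega Z=-i\left[\omega^{-1/2}(y''+\omega^2y)-(\omega^{-1/2})''y\right].$$

Since $y''+\omega^2y=\rho+O(|y|+q^{-1/2}y^2)$, we obtain

$$|Z'-i\omega Z|\le C\left(q^{-1/8}|\rho|+q^{-1/4}|Z|+q^{-7/8}|Z|^2\right). \tag{14}$$

Suppose that $Z$ is bounded at one end $s_0$ of an interval on which $\eta=\int(1+|\rho|)q^{-1/8}ds$ is small enough. A continuity argument then gives, throughout the interval,

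$$Z(s)=Z(s_0)\exp\left(i\int_{s_0}^s\omega\right)+O(\eta). \tag{15}$$

In the same way, the difference $\delta Z$ of two solutions with bounded $Z$ satisfies $|\delta Z'-i\omega\,\delta Z|\le Cq^{-1/4}|\delta Z|$.

At an edge of the pulse, Eq. (9) leads to the parameter-free equation

$$Y''+Y_+^{3/2}=e^{3s}. \tag{16}$$

Here we take $q=e^{2s}$, so that $\theta=\sqrt6\,e^{s/2}$ is a primitive of $\omega$. Let $Y^{\rm in}$ be the solution with $Y,Y'\to0$ as $s\to-\infty$.

**Lemma 2.** *Every solution of Eq. (16) has an amplitude $\zeta\in\mathbb C$ such that*

$$Y=e^{2s}-\tfrac83e^s+\omega^{-1/2}\left[\operatorname{Re}(\zeta e^{i\theta})+o(1)\right]\qquad(s\to+\infty).$$

*Each $\zeta$ belongs to exactly one solution $Y_\zeta$, which depends continuously on $\zeta$. The amplitude $\zeta_0$ of $Y^{\rm in}$ is not zero.*

*Proof.* For $X=e^s\ge3$, take

$$\bar Y=X^2-\frac83X-\frac{64}{81X},$$

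which is positive and increasing. With $x=8/(3X)$,

$$-\rho=X^3\left[\left(1-x-\frac{x^3}{24}\right)^{3/2}-1+\frac32x-\frac38x^2-\frac{x^4}{64}\right].$$

The binomial series shows that the bracket equals $\frac5{128}x^4$ plus higher powers with nonnegative coefficients. Thus $X|\rho|$ is a convex function of $1/X\in[0,\frac13]$. Its end values are $\frac{160}{81}<2$ and $3\big[\frac{179}{243}+(\frac{179}{243})^{3/2}\big]<4.2$. Consequently

$$\int_{\log3}^\infty|\rho|\,ds=\int_0^{1/3}X|\rho|\,d(1/X)<\frac{31}{30}.$$

Define $N\ge0$ by

$$\tfrac12N^2=\tfrac12y'^2+\tfrac25Y_+^{5/2}-\tfrac25\bar Y^{5/2}-\bar Y^{3/2}y .$$

Then $NN'=\rho y'+\bar Y'D$, where $D=Y_+^{3/2}-\bar Y^{3/2}-\frac32\bar Y^{1/2}y$. Convexity gives $D\ge0$. The inequality $z_+^{3/2}\le\frac35z_+^{5/2}+\frac25$, with $z=Y/\bar Y$, gives $D\le\frac34N^2/\bar Y$. Hence

$$-|\rho|\le N'\le|\rho|+\frac{3\bar Y'}{4\bar Y}N .$$

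The upper bound yields $N=O(q^{3/4})$. So $y=o(\bar Y)$, $N\asymp q^{1/8}|Z|$ and $Z=O(q^{5/8})$. The last term of Eq. (14) is now $O(q^{-1/4}|Z|)$. By Gronwall's inequality $Z$ is bounded, and $\zeta=\lim e^{-i\theta}Z$ exists.

Given $\zeta$, solve backward from $Z(s_j)=\zeta e^{i\theta(s_j)}$ with $s_j\to\infty$. By Eq. (15), a subsequence converges to a solution of amplitude $\zeta$. For bounded amplitudes and a large fixed $s_0$, the difference estimate gives $|\delta\zeta|\asymp|\delta Z(s_0)|$. This proves uniqueness and continuity.

Finally, $(Y^{\rm in})''\le e^{3s}$ gives $(Y^{\rm in})'\le9$ at $X=3$, where $\bar Y'=10+\frac{64}{243}$. So $N>\frac54$ there, and afterward $N>\frac54-\frac{31}{30}>\frac15$. If $\zeta_0=0$, integration of Eq. (14) from infinity, with $\rho=O(q^{-1/2})$, would give $Z=O(q^{-5/8})$. Then $N\to0$, a contradiction. ∎

We can now define the function in the theorem, with $\zeta_0^*$ the complex conjugate of $\zeta_0$:

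$$\mathcal G(\Theta)=\lim_{s\to-\infty}\mathcal E[Y_\zeta](s),\qquad \zeta=\zeta_0^*e^{-i\Theta}. \tag{17}$$

By Eq. (13) the limit exists uniformly in $\Theta$, so $\mathcal G$ is continuous. It vanishes at $\Theta=-2\arg\zeta_0$.

It does not vanish identically. If $\mathcal G(\Theta)=0$, then $|Y_\zeta'|\le e^{3s}/3$. Hence $Y_\zeta$ has a limit $Y_\zeta(-\infty)\le0$, attained uniformly. This limit determines the solution through its Volterra equation, because $(Y_\zeta)_+\le e^{3s}/9$. If $\mathcal G\equiv0$, the map $\zeta\mapsto Y_\zeta(-\infty)$ would be a continuous injection of the circle $|\zeta|=|\zeta_0|>0$ into the real line, which is impossible.

**Passage through a stiff contact:** We now join the two edges. We allow an error in the slow profile of size

$$W(t)=\min\big(\epsilon^{2.9}e^t,\ \epsilon^{7/3}\big).$$

**Lemma 3.** *Let $F=(\bar a+h)_+^{3/2}$, where $h$ is continuous and $|h|\le CW$, and let $0\le\gamma\le\epsilon^5$. Uniformly in $h$ and $\gamma$,*

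$$|b-\bar b|\le\epsilon^2\ell^C\min(1,e^{3t/2}),\qquad|\dot b|\le C\ell\qquad(t\le\ell), \tag{18}$$

$$\tfrac14\epsilon^2\dot b^2+\tfrac25\epsilon b_+^{5/2}=\Delta\left[\mathcal G(I\kappa^{1/3})+o(1)\right]\qquad(\ell/2\le t\le\ell), \tag{19}$$

*where $\Delta=\epsilon^6\lambda^{10}/32$.*

*Proof.* The left side of Eq. (19) is $\Delta\,\mathcal E[Y]$. The two edges are at $s=0$ and $s=S:=\lambda(1+2t_*)$.

*Leading edge.* By Eq. (9), both $H(s)$ and $H(S-s)$ tend to $e^{3s}$ locally uniformly. For $|t|\ge t_*$, the bounds on $A_1,A_2$ and $A_*\ge\epsilon^2$ give $|\bar a|\le CA_*(A/A_*)^{1/4}$. Therefore

$$H\le Ce^{3s/4}+\epsilon e^{3s/(2\lambda)}\quad(s\le0),\qquad H\le Ce^{-3(s-S)/4}+C\epsilon^{1/2}\quad(s\ge S). \tag{20}$$

Integrating $Y''\le H$ twice bounds $Y_+$. Inserting that bound into Eq. (12) gives

$$|Y|+|Y'|\le Ce^{3s/4}+\epsilon\ell^Ce^{3s/(2\lambda)}\qquad(s\le0).$$

Hence $Y\to Y^{\rm in}$ in $C^1_{\rm loc}$. Since $|\bar b|\le\epsilon^2\ell^Ce^{s/2}$ for $s\le0$, Eq. (18) holds for $s\le R$, for any fixed $R$.

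*Core.* On $[0,S]$ we have $B\ge b_*$, $u\le C\ell$ and $e^{|t|}\le\ell^C$. Define $q$ by

$$2(b_*q)^{3/2}=\bar F(t)+\bar F(t+1).$$

This function is symmetric about $S/2$. The quantity $b_*q/B-1$ and its $t$-derivatives are $O(\epsilon\ell^CB^{-1/3})=O(\epsilon^{1/3}\ell^C)$. Thus $|\partial_s^kq|\le C_kq$, and $q\to e^{2s}$ locally with all derivatives.

Take $\bar Y=q+q_1+q_2$, where

$$q_1=-\tfrac23q^{-1/2}q'',\qquad q_2=-\tfrac23q^{-1/2}\left(q_1''+\tfrac38q^{-1/2}q_1^2\right).$$

Then $q_1=O(q^{1/2})$ and $q_2=O(1)$, together with their derivatives. Taylor expansion and the definition of $B_1$ give

$$\bar Y''+\bar Y^{3/2}=q^{3/2}+O(1),\qquad b_*\bar Y=\bar b+O(\epsilon^2\ell^C).$$

Locally $\bar Y\to e^{2s}-\frac83e^s$. Omitting the third term used in Lemma 2 changes $Z$ by only $O(e^{-3s/4})$.

Equation (11) and the bounds on $h$ and $\gamma$ give $|g-2(b_*q)^{3/2}|\le\epsilon^{2.9}\ell^CB^{1/2}$. Since $A_*^{3/2}\ge\epsilon^3$ and $q^{-1/8}\le\epsilon^{1/4}\ell^CB^{-1/8}$, it follows that

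$$q^{-1/8}|\rho|\le Cq^{-1/8}+\epsilon^{0.15}\ell^C .$$

On $[0,S/2]$ we have $q\asymp A(t+1)/A_*$. As long as $A(t+1)\le\epsilon$, Lemma 1 gives $|u'(t+1)|\ge c\lambda$, so $q\ge ce^{cs}$. On the rest of that interval, $q\ge\epsilon^{-1}\ell^{-C}$. Hence Eq. (15) applies on $[R,S-R]$ for large $R$, with $\eta\le Ce^{-cR}+o(1)$. In particular $Z$ is bounded there, which gives Eq. (18) in the core.

The accumulated phase is

$$\int_R^{S-R}\omega\,ds=\sqrt3\,\epsilon^{-1/2}\int_{R\le s\le S-R}(b_*q)^{1/4}dt=I\kappa^{1/3}-2\theta(R)+o(1).$$

Indeed, replacing $b_*q$ by $B$ costs $O(\epsilon^{1/2}\ell^Cb_*^{-1/12})=o(1)$. Each omitted tail tends to $\theta(R)$, by Eq. (9) and dominated convergence.

*Trailing edge.* Take any sequence $\epsilon\to0$ with admissible $h,\gamma$. Along a subsequence, $I\kappa^{1/3}\to\Theta$ modulo $2\pi$, and $Y(S-\cdot)$ converges in $C^1_{\rm loc}$ to a solution of Eq. (16). Up to errors that vanish as first $\epsilon\to0$ and then $R\to\infty$,

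$$Z(R)=\zeta_0e^{i\theta(R)},\qquad Z(S-R)=\zeta_0e^{i\Theta-i\theta(R)}.$$

Reflection in $s$ conjugates $Z$, so the limiting solution has amplitude $\zeta_0^*e^{-i\Theta}$.

By Eqs. (13) and (20), $\sqrt{2\mathcal E}$ changes by at most $Ce^{-3R/4}+C\epsilon^{1/2}\ell^2$ between $s=S+R$ and $t=\ell$. This proves Eq. (19). The same equations give $|Y'|\le C$ and $|Y|\le C\ell^2$ from $s=S-R$ up to $t=\ell$, which completes Eq. (18). ∎

## 4. Construction of the decaying pulse

Behind the pulse, the cylinders may separate and collide many times. We truncate this wake, find a fixed point, and then use the energy balance to show that the truncation does not alter the forces.

**Fixed point:** Consider pairs $(r,\sigma)$ with $r$ continuous, $|r|\le W$ and $1\le\sigma\le1+\epsilon^6\ell^{11}$. Solve Eq. (10) with $f=Tr$, and put $h=r+k$. Since $\|Tr\|_\infty\le C\epsilon^{2.9}$ and $A$ decays faster than any exponential,

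$$h=Th+\mu\chi+r,\qquad |Th|+|\mu\chi|\le C\epsilon^{2.9}e^{-10|t|},\qquad|h|\le CW .$$

Let $F=(\bar a+h)_+^{3/2}$, compute $d$ from Eqs. (3) and (4), and set $\mathcal R=d-\bar a-Th$. Then

$$\bar a+h=d+\mu\chi+r-\mathcal R. \tag{21}$$

For $t\ge\ell/2$ we have

$$|\bar a|+|Th|\le C\epsilon^5,\qquad F+F_{-1}\le C\epsilon^{7/2}. \tag{22}$$

Map $(r,\sigma)$ to $(\mathcal R,\sigma+\mu)$, and truncate each entry to its allowed range. This map is continuous for locally uniform convergence, because $F\le C\min(1,e^{3t/2})$ uniformly. Its image is locally equicontinuous. The Schauder–Tychonoff theorem therefore gives a fixed point, which we consider from now on.

**The pulse:** By Eqs. (4) and (11),

$$\mathcal R=(K_\sigma-K)F+K\left[F-\bar F-\tfrac32A^{1/2}h\right]-\frac\epsilon2\left[b(t)-\bar b(t)+\sigma^{-4}b(\phi^{-1}t)-\bar b(t-1)\right].$$

The kernel of $K_\sigma-K$ is $O(\gamma(1+|t|+|\tau|))$ and vanishes for $\tau>t+1+\gamma|t|$. The first bracket is $O(\epsilon^{1/2}W+\epsilon^3e^{-|t|})$, by Eq. (11) and $|\bar a-A|+|h|\le C\epsilon$. The second bracket is controlled by Eq. (18), with an additional error $O(\gamma e^{-|t|})$. Together these give

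$$|\mathcal R|\le C\epsilon^{1/2}W+\epsilon^3\ell^C\min(1,e^t)<W\qquad(t\le\ell). \tag{23}$$

Thus $r=\mathcal R$ for $t\le\ell$, and Eq. (21) gives $F=(d+\mu\chi)_+^{3/2}$ there.

For $t\ge\ell$ we have $W=\epsilon^{7/3}$, and

$$d\le\tfrac12\epsilon^{7/3}\quad\Longrightarrow\quad F=d_+^{3/2}. \tag{24}$$

Indeed, Eq. (22) then excludes $\mathcal R>W$. If $\mathcal R<-W$, both $d$ and $\bar a+h$ are negative.

**Energy balance:** Let $Q$ be the work done by the load, and $\mathcal H$ the energy of cell $0$ with its soft contact:

$$Q(t)=\int_{-\infty}^tF_{-1}\dot x_0^L\,d\tau,\qquad \mathcal H=\dot m^2+\tfrac14\epsilon^2\dot b^2+\tfrac25\epsilon b_+^{5/2}+\tfrac25d_+^{5/2}.$$

By Eq. (2), the work done on cell $1$ is $\sigma^{-10}Q(\phi^{-1}t)$. Let $t\ge1$, and suppose that $F=(d+\mu\chi)_+^{3/2}$ up to time $t$. Then $\int_{-\infty}^tF\dot d=\frac25d_+^{5/2}-c_0\mu$, where $c_0=\int F\chi'=1+o(1)$. Hence

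$$\mathcal H(t)=c_0\mu+(1-\sigma^{-10})Q(t)+\sigma^{-10}\left[Q(t)-Q(\phi^{-1}t)\right]. \tag{25}$$

Equation (3) gives

$$2\dot m=(\sigma^5-1)\int_{-\infty}^tF+\sigma^5\int_t^{\phi t}F .$$

On $[\ell/2,\ell]$ we thus have $\dot m=O(\epsilon^{7/2})$, while Eqs. (22) and (23) give $d=O(\epsilon^{17/6})$. Both contribute $o(\epsilon^6)$ to $\mathcal H$. By Lemma 3,

$$\mathcal H=\Delta\left[\mathcal G(I\kappa^{1/3})+o(1)\right]\qquad(\ell/2\le t\le\ell). \tag{26}$$

Moreover, $\dot x_0^L\to\frac12\int_t^{t+1}A^{3/2}$ uniformly on $t\le\ell$, so $Q(\ell)\to E$. By Eqs. (22) and (26), $Q(\ell)-Q(\phi^{-1}\ell)=o(\epsilon^6)$. Equation (25) at $t=\ell$ now reads

$$c_0\mu=\Delta\left[\mathcal G(I\kappa^{1/3})+o(1)\right]-(1-\sigma^{-10})\,[E+o(1)]. \tag{27}$$

**The wake:** Let $t\ge\ell$ with $\gamma t\le\epsilon^{-1/3}$, and suppose that $\mathcal H\le\epsilon^6\ell^{12}$ on $[\ell/2,t]$. Then $d\le C\epsilon^{12/5}\ell^5<\frac12\epsilon^{7/3}$ there, so Eqs. (24) and (25) apply. By Eq. (22),

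$$|\dot Q|\le F_{-1}\sqrt{2\mathcal H}\le C\epsilon^{13/2}\ell^6 .$$

Since $t-\phi^{-1}t\le1+\gamma t$, Eq. (25) gives

$$|\mathcal H(t)-\mathcal H(\ell)|\le C(1+\gamma t)\,\epsilon^{13/2}\ell^6=o(\epsilon^6).$$

As $\mathcal H(\ell)=O(\epsilon^6\ell^{10})$, this improves the assumed bound. By continuity, that bound and $F=d_+^{3/2}$ hold whenever $t\ge\ell$ and $\gamma t\le\epsilon^{-1/3}$. This range includes $\ell\le t\le\epsilon^{-25/4}=\kappa^{25/6}$, where we also obtain $Q(t)=E+o(1)$.

**Removal of the multiplier:** It remains to show that $\mu=0$. This follows at once from the fixed-point equation if $\sigma$ is interior to its range. At the upper end, a fixed point requires $\mu\ge0$, whereas Eq. (27) gives $\mu<0$. So that case does not occur.

At $\sigma=1$, a fixed point requires $\mu\le0$, and the wake estimate holds for all $t\geq\ell$. Let $L=\limsup_{t\to\infty}\mathcal H$, which is small. Since $F\le C\mathcal H^{3/5}$ and $|\dot x_0^L|\le\sqrt{2\mathcal H}$, Eq. (25) gives $L\le c_0\mu+CL^{11/10}$. Hence $\mu\ge0$, and again $\mu=0$.

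Therefore $F=d_+^{3/2}$ for all $t\le\kappa^{25/6}$, and Eq. (2) solves Eq. (1) exactly. Equation (27) becomes Eq. (7). With $\mu=0$, Eq. (25) holds on this whole time interval, and the total energy $\sum_{n\geq0}\sigma^{-10n}\mathcal H(\phi^{-n}t)$ telescopes to $Q(t)$. Statement (i) follows from this, from Eq. (22), and from $\bar a+h=A+O(\epsilon)$. The theorem is proved. ∎

## 5. Impact mitigation mechanism

The proof quantifies the transfer of energy to fast motion reported by Kim et al. (2015) and Chaunsali et al. (2017). The leading edge sets each stiff contact ringing, because $\zeta_0\ne0$. The ringing gains the phase $I\kappa^{1/3}$ while the contact is compressed. The trailing edge then cancels it or releases it, in a nonlinear counterpart of the interference described by Lustri and Porter (2018). By Eqs. (19) and (26), the energy left just behind the pulse lies, to leading order, in the relative motion of the two cylinders of a cell.

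**Recurrence of the two extremes:** For a fixed phase $\Theta$, consider the ratios

$$\kappa_j=\left(\frac{2\pi j+\Theta}{I}\right)^3,\qquad j\to\infty .$$

If $\Theta=-2\arg\zeta_0$, the leading term of Eq. (7) vanishes along this sequence. If $\Theta$ maximizes $\mathcal G$, the loss per cell is of exact order $\kappa_j^{-4}(\log\kappa_j)^{10}$. Both extremes therefore recur indefinitely, with period $2\pi/I$ in $\kappa^{1/3}$.

**Nearly complete attenuation:** Fix $0<\delta<\max\mathcal G$, and suppose that $\mathcal G(I\kappa^{1/3})\ge\delta$. This holds for a positive proportion of all large ratios. Then $\gamma\asymp\kappa^{-4}(\log\kappa)^{10}$.

Let $n$ be the first index with $\sigma^n\ge\kappa^{1/6}$, so that $n\asymp\kappa^4/(\log\kappa)^9$. The pulse has passed cell $n$ by the time

$$\phi^n\ell=\frac{\sigma^n-1}{\gamma}+\sigma^n\ell=o(\kappa^{25/6}),$$

which lies within the range of the theorem. There the peak force is at most $1/\kappa$ of its value at cell $0$, and the pulse carries at most the fraction $\kappa^{-5/3}$ of its original energy. The rest remains in the wake, since the total energy is still $E+o(1)$.

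**Role of the load:** The loss per cell is not caused by the small load that persists after the impulse. Switch the load off at the time $t_0=\phi^{n_0}0$, when the pulse reaches cell $n_0=\lceil\kappa^{7/2}\rceil$. The original and modified motions both have bounded energy, so their contact forces have Lipschitz constant at most $C\kappa^{4/5}$.

Let $\delta x_n^{L,R}$ be the difference of the two motions, and put $J=\sup_ne^{\min(n,n_0/2)}|\delta x_n^{L,R}|$. Then

$$J(t)\le\int_{t_0}^t(t-\tau)\left(C\kappa^{4/5}J(\tau)+1\right)d\tau,$$

so $J\le\exp(C\kappa^{2/5}(t-t_0))$. For $t_0\le t\le t_0+\kappa^3$, the two motions therefore differ by at most $e^{-n_0/4}$ on all cells $n\ge n_0/2$. Equation (7) thus also describes an undriven motion of finite energy over about $\kappa^3$ cells.

## 6. Conclusion and future directions

We have constructed an exact self-similar pulse at every sufficiently large stiffness ratio of the uncompressed cylinder dimer, and found its energy loss per cell to leading order. The loss is algebraic in the stiffness ratio and is modulated periodically in its cube root. Its prefactor and modulation are determined by Nesterenko's wave and one scalar equation.

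The result is asymptotic, and it gives no error bound at the moderate ratios used in experiments. The load is part of the construction. We have not proved that the pulse is unique or stable, or that a striker generates it. At a zero of $\mathcal G$, the theorem shows only that the loss is of lower order, and we have not located all such zeros. A stability theory would be the natural next step, since it could extend Eq. (7) to general impacts.
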